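\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem{disc}[thm]{\it Discussion}
\numberwithin{equation}{section}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Proj}{\mathrm{Proj}\,}

\title{When the Hilbert function of a one-dimensional local ring is non-decreasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $R$ be a one-dimensional Cohen-Macaulay local ring with
algebraically closed residue field of characteristic zero. Elias proved that
the Hilbert function of $R$ is non-decreasing if the tangent cone lies on a
projective plane. We replace the plane by any integral arithmetically
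Cohen-Macaulay surface $X$, and we show that a decrease at level $n$ forces the
tangent cone to satisfy at most $h^0(\omega_X(1))$ independent equations of
degree $n$ on $X$. Hence the Hilbert function is non-decreasing, in every
embedding dimension, when $p_g(X)\le 1$. In embedding dimension four the same
holds when $\deg X\le5$, and it can fail in every degree at least $6$. As an
application, a numerical semigroup generated by an affine image of the lattice
points of a polygon has non-decreasing Hilbert function.
\end{abstract}

\section*{Introduction}

Let $(R,\mm)$ be a one-dimensional Cohen-Macaulay local ring, let
$G=\gr_\mm(R)$ be its associated graded ring, or tangent cone, and let
$H(n)=\dim G_n$ be its Hilbert function. If $G$ is Cohen-Macaulay, then $H$ is
non-decreasing. This covers the numerical semigroup rings with Complete
Intersection tangent cone, which are characterized in \cite{DMS}. Very often,
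however, $G$ has depth zero, and deciding whether $H$ can decrease is a
classical problem (see \cite{Ro}, \cite{MS}).

The main positive result is the theorem of Elias \cite{El}, conjectured by
Sally: $H$ is non-decreasing in embedding dimension at most three. Starting
from embedding dimension four there are counterexamples (see \cite{Or},
\cite{GR}), and in larger embedding dimension there are counterexamples among
semigroup rings \cite{HW}, even Gorenstein ones \cite{OST}. For semigroup
rings, monotonicity has been proved class by class, mostly by studying the
Ap\'ery set. Examples are almost arithmetic sequences \cite{Ta}, balanced
semigroups (\cite{PT}, \cite{CJZ}), and the criteria of \cite{DDM} and
\cite{OT}.

In this paper we show that the theorem of Elias is the simplest case of a
statement about surfaces, with no restriction on the embedding dimension.
Suppose that the residue field is algebraically closed of characteristic zero
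and that $G=T/J$, where $T$ is a three-dimensional standard graded
Cohen-Macaulay domain. Let $e_2(T)$ be the second Hilbert coefficient of $T$.
We prove that
\[
H(n)<H(n-1)\quad\Longrightarrow\quad
\dim T_n-\dim T_{n-1}\ <\ \dim J_n\ \le\ e_2(T).
\]
Thus the levels at which $H$ may decrease, and the size of the drop, are
bounded in terms of $T$ alone. No level is left if the surface $\Proj T$ has
geometric genus at most one. This includes planes, scrolls, del Pezzo
surfaces, K3 surfaces and the toric surfaces defined by lattice polygons.

For numerical semigroups we obtain monotonicity whenever the generators form a
convex two-dimensional progression. The three-generated, the almost arithmetic
and the four-generated balanced semigroups are very special cases. We do
\emph{not} settle the problem for all four-generated semigroups, which is
raised in \cite{DDM}; for these we only prove the two sufficient conditions of
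Theorem \ref{four}.\\

The paper is organized as follows. Section 1 contains the notation and a
criterion for monotonicity in terms of two linear forms (cf.\ Proposition
\ref{two}). In Section 2 we prove two lemmas on general linear sections (cf.\
Lemmas \ref{green} and \ref{points}). In Section 3 we prove the main theorem
(cf.\ Theorem \ref{main}), we show that it is sharp (cf.\ Example \ref{sharp})
and we apply it to numerical semigroups (cf.\ Theorems \ref{polygon} and
\ref{four}).

\section{Preliminaries}

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero and
$(R,\mm)$ is a one-dimensional Cohen-Macaulay local ring with residue field
$\Bbbk$. We set $G=\gr_\mm(R)$ and $H(n)=\dim G_n$; dimensions of vector spaces
are taken over $\Bbbk$. Note that $H(1)\ge H(0)=1$.

The length count in the next proof is a one-dimensional version of a formula of
Huneke \cite{Hu}. The idea of deriving monotonicity from two elements is in the
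spirit of the work of Puthenpurakal \cite{Pu} on modules over hypersurfaces.

\begin{prop}\label{two}
Let $n\ge1$. If $G_{n+1}=\ell_1G_n+\ell_2G_n$ for some $\ell_1,\ell_2\in G_1$,
then $H(n)\ge H(n-1)$.
\end{prop}

\begin{proof}
No associated prime of $R$ contains $\mm^2$, so by prime avoidance we can lift
$\ell_1,\ell_2$ to non-zerodivisors $a,b\in\mm$. By Nakayama's lemma,
$a\mm^n+b\mm^n=\mm^{n+1}$. Moreover $a\mm^n\cap b\mm^n\supseteq ab\,\mm^{n-1}$.
Denoting length by $\lambda$, we get
\[
\lambda(R/a\mm^n)+\lambda(R/b\mm^n)\le
\lambda(R/\mm^{n+1})+\lambda(R/ab\,\mm^{n-1}).
\]
For a non-zerodivisor $c$ we have
$\lambda(R/c\,\mm^j)=\lambda(R/cR)+\lambda(R/\mm^j)$, and
$\lambda(R/abR)=\lambda(R/aR)+\lambda(R/bR)$. Hence
$2\lambda(R/\mm^n)\le\lambda(R/\mm^{n+1})+\lambda(R/\mm^{n-1})$, which is the
thesis.
\end{proof}

We will use once the following case of a theorem of Eakin and Sathaye.

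\begin{thm}[\cite{ES}]\label{ES}
If $H(n)<\binom{n+2}{2}$, then $\mm^n=(a,b)\mm^{n-1}$ for some $a,b\in\mm$.
\end{thm}

\begin{disc}\label{inv}
Let $T$ be a standard graded Cohen-Macaulay $\Bbbk$-domain of dimension three,
with Hilbert series $\big(\sum_r h_rz^r\big)/(1-z)^3$. The $h_r$ are
non-negative, $h_0=1$, the codimension of the surface $X=\Proj T$ is $h_1$, and
its degree is $\delta=\sum_rh_r$. We have
\begin{equation}\label{diff}
\dim T_n-\dim T_{n-1}=\sum_{r\le n}(n-r+1)h_r ,
\end{equation}
which is a non-decreasing function of $n$. We set
\[
e_2(T)=\sum_{r\ge2}\binom r2h_r,\qquad p_g(T)=\sum_{r\ge3}\binom{r-1}2h_r .
\]
Since $T$ is free over a linear Noether normalization, with $h_r$ basis
elements of degree $r$, these two numbers are $h^0(X,\omega_X(1))$ and
$h^0(X,\omega_X)$, respectively.

By Bertini's theorem and the Cohen-Macaulay property, $T'=T/(\ell_1)$ is a
two-dimensional Cohen-Macaulay domain for general $\ell_1\in T_1$. For general
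$\ell_2\in T'_1$, the ring $\overline T=T'/(\ell_2)$ is the homogeneous
coordinate ring of $\delta$ distinct points. Evaluating at fixed
representatives of these points, we regard each $\overline T_j$ as a subspace
of $\Bbbk^\delta$, and the product of $\overline T$ becomes the coordinatewise
product. Finally,
\begin{equation}\label{codim}
\delta-\dim\overline T_j=\sum_{r>j}h_r .
\end{equation}
\end{disc}

Let $S=\langle g_1,\dots,g_\nu\rangle$ be a numerical semigroup and
$M=S\setminus\{0\}$. For $R=\Bbbk[[t^S]]$ we have $H(n)=|nM\setminus(n+1)M|$,
where $0M=S$. This does not depend on the field, and we call it the Hilbert
function of $S$. Given two monomials in $x_1,\dots,x_\nu$, we write $u\sim v$
if they have the same image under $x_i\mapsto t^{g_i}$. Then
$G=\Bbbk[x_1,\dots,x_\nu]/I^*$, where $I^*$ is spanned as a vector space by
\begin{itemize}
\item the monomials $u$ such that $u\sim v$ for some $v$ with $\deg v>\deg u$;
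\item the binomials $u-v$ with $u\sim v$ and $\deg u=\deg v$.
\end{itemize}

\section{General linear sections}

Let $A$ be a standard graded $\Bbbk$-algebra, $V\subseteq A_n$ a subspace and
$\ell\in A_1$. For $0\le i\le n$ we set
\[
V:\ell^i=\{F\in A_{n-i}\mid \ell^iF\in V\},
\]
and we denote by $V^{(i)}$ the image of $V:\ell^i$ in $A/(\ell)$. The first
lemma compares these spaces. Part (ii) is the differentiation argument of
Green \cite{Gr}, from the theory of generic initial ideals.

\begin{lem}\label{green}
Let $A$ be a domain and let $\ell\in A_1$ be general. Then:
\begin{enumerate}
\item[(i)] $\dim V=\sum_{i=0}^n\dim V^{(i)}$;
\item[(ii)] $V^{(i)}\cdot\big(A/(\ell)\big)_i\subseteq V^{(0)}$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\ell$ is a non-zerodivisor, the sequences
\[
0\longrightarrow V:\ell^{i+1}\stackrel{\cdot\ell}{\longrightarrow}V:\ell^i
\longrightarrow V^{(i)}\longrightarrow0
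\]
are exact, where $V:\ell^{n+1}=0$.

(ii) The map $A_{n-i}\to A_n/V$ given by multiplication by $\ell^i$ has
constant rank on a dense open subset of $A_1$, so its kernels form a vector
bundle there. Let $\ell$ belong to this open set, and take $F\in V:\ell^i$ and
$\ell'\in A_1$. Then there is a power series
$F(\varepsilon)\in A_{n-i}[[\varepsilon]]$ such that $F(0)=F$ and
\[
(\ell+\varepsilon\ell')^iF(\varepsilon)\in V[[\varepsilon]] .
\]
Reducing modulo $\ell$ and taking the coefficient of $\varepsilon^i$, we find
that the image of $(\ell')^iF$ lies in $V^{(0)}$. In characteristic zero the
powers $(\ell')^i$ span $A_i$, and the thesis follows.
\end{proof}

The second lemma is a weak form of the uniform position principle. It is the
step where the irreducibility of the surface is essential.

\begin{lem}\label{points}
Let $A$ be a two-dimensional standard graded Cohen-Macaulay domain of
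multiplicity $\delta$, and let $W\subseteq A_m$ be a subspace. For general
$\ell\in A_1$, let $\overline W\subseteq\Bbbk^\delta$ be the image of $W$ under
evaluation at the $\delta$ points of $Z_\ell=\Proj A/(\ell)$. Then either
$\overline W=\Bbbk^\delta$, or there are \emph{non-zero} scalars $c_P$, for
$P\in Z_\ell$, such that $\sum_Pc_Pw_P=0$ for every $w\in\overline W$.
\end{lem}

\begin{proof}
The variety $\Sigma=\{(P,\ell)\in\Proj A\times A_1\mid\ell(P)=0\}$ is a vector
bundle over an irreducible curve, so it is irreducible of dimension
$\dim A_1$. Let $\Sigma'\subseteq\Sigma$ be the set of pairs such that $Z_\ell$
consists of $\delta$ distinct points and some element of $W$ vanishes on
$Z_\ell\setminus\{P\}$ but not at $P$. This set is constructible. Hence either
$\Sigma'$ or its complement has dimension less than $\dim A_1$, and so it does
not meet the fibre over a general $\ell$.

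If $(P,\ell)\in\Sigma'$ for all $P\in Z_\ell$, then $\overline W$ contains all
the coordinate vectors. Otherwise it contains none of them. In this case, for
each $P$, some linear functional vanishing on $\overline W$ has non-zero $P$-th
coefficient, and a general combination of these functionals gives the $c_P$.
\end{proof}

\section{The Main Theorem}

We keep the notation of Discussion \ref{inv}.

\begin{thm}\label{main}
Assume that $G=T/J$, where $T$ is a three-dimensional standard graded
Cohen-Macaulay $\Bbbk$-domain and $J$ is a homogeneous ideal. If
$H(n)<H(n-1)$, then
\[
\dim T_n-\dim T_{n-1}\ <\ \dim J_n\ \le\ e_2(T).
\]
More precisely, $H(n-1)-H(n)\le e_2(T)-(\dim T_n-\dim T_{n-1})$. In particular,
$H(n)\ge H(n-1)$ whenever $\dim T_n-\dim T_{n-1}\ge e_2(T)$.
\end{thm}

\begin{proof}
Since
\[
H(n-1)-H(n)=\dim J_n-\dim J_{n-1}-(\dim T_n-\dim T_{n-1}),
\]
it is enough to prove that $\dim J_n\le e_2(T)$.

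Choose a general $\ell_1\in T_1$ and set $T'=T/(\ell_1)$. Let
$W_i\subseteq T'_{n-i}$ be the image of $J_n:\ell_1^i$. By Lemma \ref{green},
\[
\dim J_n=\sum_i\dim W_i,\qquad W_i\,T'_i\subseteq W_0 .
\]
Now that $\ell_1$ is fixed, choose a general $\ell_2\in T'_1$ and set
$\overline T=T'/(\ell_2)$. Let $V_{ij}\subseteq\overline T_{n-i-j}$ be the
image of $W_i:\ell_2^j$. Applying Lemma \ref{green} to the domain $T'$ and to
each $W_i$, we get
\[
\dim W_i=\sum_j\dim V_{ij},\qquad V_{ij}\overline T_j\subseteq V_{i0}.
\]
The inclusion $W_iT'_i\subseteq W_0$ gives
$V_{i0}\overline T_i\subseteq V_{00}$. Therefore
\begin{equation}\label{pieces}
\dim J_n=\sum_{i+j\le n}\dim V_{ij},\qquad
V_{ij}\,\overline T_{i+j}\subseteq V_{00}.
\end{equation}

We apply Lemma \ref{points} to $W=W_0T'_1\subseteq T'_{n+1}$, which does not
depend on $\ell_2$. Its image in $\Bbbk^\delta$ is $V_{00}\overline T_1$, and
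this space is contained in the image of $J_{n+1}$. If it were all of
$\Bbbk^\delta$, then $G/(\ell_1,\ell_2)$ would vanish in degree $n+1$, and
Proposition \ref{two} would give $H(n)\ge H(n-1)$. Hence there are non-zero
scalars $c_P$ such that $\sum_Pc_Pw_P=0$ for all $w\in V_{00}\overline T_1$.

The bilinear form $\langle u,v\rangle=\sum_Pc_Pu_Pv_P$ on $\Bbbk^\delta$ is
non-degenerate. By (\ref{pieces}) we have
$V_{ij}\overline T_{i+j+1}\subseteq V_{00}\overline T_1$, so $V_{ij}$ is
orthogonal to $\overline T_{i+j+1}$. By (\ref{codim}),
\[
\dim V_{ij}\le\delta-\dim\overline T_{i+j+1}=\sum_{r\ge i+j+2}h_r .
\]
For each $r$ there are exactly $\binom r2$ pairs $(i,j)\in\mathbb N^2$ with
$i+j\le r-2$. Summing, we obtain $\dim J_n\le\sum_r\binom r2h_r=e_2(T)$.
\end{proof}

If $T$ is a polynomial ring, then $e_2(T)=0$ and we recover the theorem of
Elias over $\Bbbk$. The next corollary extends it to every embedding dimension.

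\begin{cor}\label{genus}
In the hypotheses of Theorem \ref{main}, suppose that
$p_g(T)\le1+\frac23h_1$; for instance, suppose that $p_g(T)\le1$. Then $H$ is
non-decreasing.
\end{cor}

\begin{proof}
For $r\ge3$ we have $\binom r2\le3\binom{r-1}2$. Hence
\[
e_2(T)\le h_2+3p_g(T)\le h_2+3+2h_1=\dim T_2-\dim T_1 .
\]
By (\ref{diff}), Theorem \ref{main} excludes a decrease at every level $n\ge2$.
\end{proof}

\begin{cor}\label{quintic}
Let $G=\Bbbk[x_1,\dots,x_4]/I^*$, and suppose that $I^*$ contains an
irreducible form $F$ of degree $\delta\le5$. Then $H$ is non-decreasing.
\end{cor}

\begin{proof}
For $T=\Bbbk[x_1,\dots,x_4]/(F)$ we have $h_0=\dots=h_{\delta-1}=1$, and so
$p_g(T)=\binom{\delta-1}3$ and $e_2(T)=\binom\delta3$. If $\delta\le4$ we apply
Corollary \ref{genus}. If $\delta=5$, then $\dim T_3-\dim T_2=10=e_2(T)$, so a
decrease can only occur at $n=2$. In that case $H(2)<H(1)\le4$. Theorem
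\ref{ES} gives $\mm^3=(a,b)\mm^2$, which contradicts Proposition \ref{two}.
\end{proof}

We now show that both the bound $e_2(T)$ and the degree $5$ are optimal. The
example is of the type introduced by Orecchia \cite{Or} and Gupta and Roberts
\cite{GR}.

\begin{ex}\label{sharp}
Let $F\in\Bbbk[x_1,x_2,x_3]$ be any irreducible form of degree at least $6$.
Choose $21$ general points $(\alpha,\beta,\gamma,\eta)$ on the hypersurface
$F=0$ of $\Bbbk^4$, and let $R$ be the completed local ring of the union of
the $21$ curves
\[
t\longmapsto(\alpha t,\ \beta t,\ \gamma t,\ \eta t^2).
\]
It is reduced of dimension one, and $F\in I^*$. Its equations are homogeneous
for the weights $(1,1,1,2)$.

Let $w(D,j)$ be the dimension of the subspace of $R$ spanned by the monomials
of weight $D$ whose exponent of $x_4$ is at most $j$, with $w(D,-1)=0$. A
monomial of weight $D$ with exponent $j$ has degree $D-j$, so
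\[
H(n)=\sum_{j\ge0}\big(w(n+j,j)-w(n+j,j-1)\big).
\]
For $D\le5$ the monomials of weight $D$ are linearly independent on the
irreducible hypersurface $F=0$. Since the points are general, $w(D,j)$ is the
minimum between $21$ and the number of monomials involved:
\[
\begin{array}{c|cccccc}
D&0&1&2&3&4&5\\ \hline
j=0&1&3&6&10&15&21\\
j\ge1&1&3&7&13&21&21
\end{array}
\]
It follows that $w(D,j)=21$ for all $D\ge5$ and $j\ge0$, and that the Hilbert
function is
\[
1,\ 4,\ 9,\ 16,\ 15,\ 21,\ 21,\ \dots
\]
Thus Corollary \ref{quintic} fails for every $\delta\ge6$. If $\deg F=6$ and
$T=\Bbbk[x_1,\dots,x_4]/(F)$, then $\dim J_4=35-15=20=e_2(T)$, so the bound of
Theorem \ref{main} is attained.

Finally, $w(4,1)=21$ implies $x_4^2\in\mm^3$. So $G$ is also a quotient of
$\Bbbk[x_1,\dots,x_4]/(x_4^2)$, and the assumption that $T$ is a domain cannot
be dropped.
\end{ex}

We turn to numerical semigroups.

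\begin{thm}\label{polygon}
Let $Q\subseteq\mathbb R^2$ be a convex polygon with vertices in $\mathbb Z^2$
and non-empty interior, and let $a,b,c\in\mathbb Z$. Suppose that the integers
\[
a+ib+jc,\qquad (i,j)\in Q\cap\mathbb Z^2,
\]
are positive and generate, not necessarily minimally, a numerical semigroup
$S$. Then the Hilbert function of $S$ is non-decreasing.
\end{thm}

\begin{proof}
Let $T=\Bbbk[\,y^iz^ju\mid(i,j)\in Q\cap\mathbb Z^2\,]$, graded by the exponent
of $u$. It is a three-dimensional standard graded domain. Since lattice
polygons are normal, $T$ is the Ehrhart ring of $Q$. Hence $T$ is
Cohen-Macaulay by Hochster's theorem, and $h_r=0$ for $r\ge3$ (see \cite{BG}
for these facts). In particular, $p_g(T)=0$.

The substitution $y\mapsto t^b$, $z\mapsto t^c$, $u\mapsto t^au$ maps $T$ to
the Rees algebra $R[\mm u]$ of $R=\Bbbk[[t^S]]$. The induced map $T\to G$ is
surjective, because the elements $t^{a+ib+jc}$ generate $\mm$. We conclude by
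Corollary \ref{genus}.
\end{proof}

\begin{rem}
A unimodular triangle gives all the three-generated semigroups. A polygon of
height one gives all the semigroups generated by two arithmetic progressions
with the same difference and of arbitrary lengths. Among them are the almost
arithmetic sequences and the semigroups with $g_1+g_4=g_2+g_3$. A rectangle
gives the generalized arithmetic progressions of rank two.

The tangent cone need not be Cohen-Macaulay. For instance, in
$\langle10,11,12,37,38,39\rangle$ we have $10+37=11+3\cdot12$, so the initial
form of $t^{10}$ is a zerodivisor.
\end{rem}

We conclude with embedding dimension four. Example \ref{sharp} shows that the
analogue of part (ii) below is false for general rings.

\begin{thm}\label{four}
Let $S$ be minimally generated by $g_1,\dots,g_4$, listed in any order. The
Hilbert function of $S$ is non-decreasing in each of the following cases:
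\begin{enumerate}
\item[(i)] some element of $S$ has two different representations of the same
length $\delta\le5$;
\item[(ii)] $2g_4\in3M$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $u\sim v$ distinct, of the same degree, and with this degree minimal.
Then $u$ and $v$ are coprime and their exponents have greatest common divisor
$1$. So $u-v\in I^*$ is irreducible, and Corollary \ref{quintic} applies.

(ii) We have $x_4^2\in I^*$. Suppose that $H(n)<H(n-1)$, so that $n\ge2$. If
$I^*$ contained a form $F$ of degree $d\le n$ not divisible by $x_4$, then for
general $\ell_1,\ell_2$ the ring
$\Bbbk[x_1,\dots,x_4]/(x_4^2,F,\ell_1,\ell_2)$ would be a Complete
Intersection with socle in degree $d$. This contradicts Proposition \ref{two}.
Therefore:
\begin{equation}\tag{$*$}
\text{if $u\sim v$, $u\ne v$ and $\deg u\le\min(n,\deg v)$, then $x_4$ divides $u$.}
\end{equation}
In particular, no two distinct monomials of the same degree $\le n$ are
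equivalent, as one sees by cancelling their common factors. So, in degrees
$\le n$, the ideal $I^*$ agrees with $(x_4^2)+x_4K$, where
$K\subseteq\Bbbk[x_1,x_2,x_3]$ is a monomial ideal generated in degrees at most
$n-1$. If $h$ is the Hilbert function of $\Bbbk[x_1,x_2,x_3]/K$, then
\begin{equation}\label{rows}
H(n)-H(n-1)=n+1+h(n-1)-h(n-2).
\end{equation}

Let $u$ be a minimal generator of $K$, so that $x_4u\sim v$ with
$\deg v>\deg u+1$. By $(*)$, $x_4$ does not divide $v$, and by minimality $u$
and $v$ are coprime. Hence $u$ involves at most two variables. Suppose that two
different minimal generators $u,u'$ involve exactly the variables $x_i,x_j$.
Then $x_4u\sim x_l^c$ and $x_4u'\sim x_l^{c'}$, where $x_l$ is the third
variable and, say, $c\ge c'$. This gives $u\sim u'x_l^{c-c'}$, against $(*)$.
Thus the minimal generators of $K$ are
\[
x_i^{a_i}\quad(1\le i\le3),\qquad x_i^{m_{ij}}x_j^{m_{ji}}\quad(1\le i<j\le3),
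\]
where the exponents of a missing generator are set equal to $\infty$. After
renaming $x_1,x_2,x_3$, we may assume that the smallest of the six numbers
$m_{ij}$ has $j=1$, and that $m_{12}\le m_{13}$. Then
$\min(m_{21},m_{31})\le m_{12}$.

Let $Y$ be the set of monomials $w=x_1^{w_1}x_2^{w_2}x_3^{w_3}\notin K$ of
degree $n-2$ such that $x_1w\in K$. Multiplication by $x_1$ shows that
$h(n-1)\ge h(n-2)-|Y|$. Each $w\in Y$ is of one of the following kinds:
\begin{enumerate}
\item[(a)] $w_1=m_{12}-1$ and $w_2\ge m_{21}$;
\item[(b)] $w_1=m_{13}-1$, $w_3\ge m_{31}$, and $w$ is not of kind (a);
\item[(c)] $w_1=a_1-1$.
\end{enumerate}
If $m_{12}=\infty$, only (c) occurs, and $|Y|\le n-1$. Assume that $m_{12}$ is
finite, so that $m_{12}\le n-1$. In case (b) we have $w_2<m_{21}$: this holds
by definition if $m_{13}=m_{12}$, and because $w\notin K$ if $m_{13}>m_{12}$.
Hence a monomial of kind (a) or (b) is determined by
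$w_2\in\{0,\dots,n-1-m_{12}\}$, and there are at most $n-m_{12}$ of them. In
case (c), minimality of the generators gives $w_1\ge m_{1j}$ whenever $m_{1j}$
is finite. Hence $w_2<m_{21}$ and $w_3<m_{31}$, and there are at most
$\min(m_{21},m_{31})\le m_{12}$ such monomials.

In all cases $|Y|\le n$. By (\ref{rows}) we get $H(n)>H(n-1)$, a contradiction.
\end{proof}

\end{document}
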